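# Topographical mixtures with symmetric errors: any number of components, rough noise, and crossing curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea, Ngueyep Tzoumpe and Vandekerkhove obtained the minimax rate $n^{-2\alpha/(2\alpha+d)}$ and asymptotic normality for a mixture of two separated regression curves with unknown symmetric errors. They assumed that the error law and the design density vary as smoothly as the curves. We prove these results for any number $J$ of components, with no continuity assumption on the error law or the design density. We also obtain adaptive sup-norm rates. The results hold outside an exceptional set of parameters, which we show has dimension exactly $J$ in the $(2J-1)$-dimensional parameter space. This proves a sharp form of a conjecture of Hunter, Wang and Hettmansperger. Finally, for two curves that may cross or merge, we show that the minimax rate is $n^{-2\alpha/(10\alpha+d)}$ if and only if $\alpha\ge 2d/5$.

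## 1. Introduction

We observe i.i.d. pairs $(X_i,Y_i)\in[0,1]^d\times\mathbb R$, $i\le n$. The design has density $\ell$, and
$$Y\mid X=x\ \sim\ \Big(\sum_{j=1}^J p_j(x)\,\delta_{a_j(x)}\Big)*F_x. \tag{1}$$
Here $F_x$ is an unknown law, symmetric about $0$, with characteristic function $\phi_x$. The target is $\theta(x)=(p(x),a(x))$.

### Best previous results

**Estimation.** Butucea, Ngueyep Tzoumpe and Vandekerkhove [1, Theorems 3 and 4 of the arXiv version] give asymptotic normality and the pointwise minimax squared risk $n^{-2\alpha/(2\alpha+d)}$. They keep the weights away from $0$, $1/2$ and $1$, and impose three further restrictions.

1. There are two components. For larger $J$ they remark that the method can be adapted if identifiability is assumed, and that identifiability is open beyond three components.
2. The nuisance functions $\ell$ and $x\mapsto\phi_x(u)$ are $\alpha$-Hölder, like $\theta$. If the exponents differ, the smallest one governs their rate.
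3. The two locations are separated. Their data analysis excludes the region where the curves cross.

Werner, Holzmann and Vandekerkhove [2] obtained adaptive sup-norm rates in a different two-component model, in which one component is known up to scale.

**Identifiability.** The cases $J\le3$ were treated in [3, 4]. Hunter, Wang and Hettmansperger [4, end of Section 2] conjectured that the non-identifiable parameters form a Lebesgue null set for every $J$. Identifiability for all $J$ is known for Pólya frequency errors [5]. For general symmetric errors the survey [6] reports only $J\le3$, and I know of no later proof of the conjecture.

### What is new

Theorem 1 proves the conjecture and gives the exact dimension of the exceptional set. Theorem 2 removes restrictions 1 and 2 for every $\alpha>0$. Theorem 3 removes restriction 3 and shows that the rate then changes.

## 2. Results

### 2.1 Identifiability

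Let $J\ge2$ and $t=(p_1,\dots,p_{J-1},a_1,\dots,a_J)\in\mathbb R^{2J-1}$. Put $p_J=1-\sum_{j<J}p_j$ and
$$G_t=\sum_jp_j\delta_{a_j},\qquad M_t(u)=\sum_jp_je^{iua_j},$$
$$D_u(s,t)=\operatorname{Im}\big(M_s(u)M_t(-u)\big),\qquad \dot D_u(s)=\nabla_tD_u(s,t)\big|_{t=s}.$$
Let $\Theta_J$ be the open set where all $p_j>0$ and $a_1<\dots<a_J$. Write $\check H$ for the reflection of a measure $H$. "Symmetric" means symmetric about $0$ unless another centre is named.

Call $s\in\Theta_J$ **regular** if it has both of the following properties.

- **(R1)** If $H$ is a probability measure on at most $J$ points and $G_s*\check H$ is symmetric, then $H=G_s$.
- **(R2)** If $\dot D_u(s)\cdot v=0$ for all $u$, then $v=0$.

By [4, Theorem 1], (R1) holds exactly when $G_s*F$ is identifiable as a $J$-component mixture for every symmetric $F$. Let $\mathcal E_J$ be the set of non-regular points of $\Theta_J$.

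**Theorem 1.** *For every $J\ge2$, both $\mathcal E_J$ and the set where (R1) fails are semialgebraic of dimension exactly $J$. In particular their closures are Lebesgue null. Moreover, for all weight vectors outside a closed null subset of the simplex, every choice of distinct locations is regular.*

For $J=2$ we have $\mathcal E_2=\{p_1=1/2\}$. Indeed, (R1) is equivalent to $p_1\ne1/2$ by [4, Theorem 2]. In that case (R2) follows from
$$-\dot D_u\cdot(\dot p,\dot a_1,\dot a_2)=\dot p\sin u\delta+u(p_1^2\dot a_1+p_2^2\dot a_2)+up_1p_2(\dot a_1+\dot a_2)\cos u\delta,\qquad \delta=a_1-a_2.$$

The dimension matters in regression. If $d\le J-2$, almost every translate of a Lipschitz map $\theta$ avoids $\mathcal E_J$ entirely, since $\mathcal E_J-\theta([0,1]^d)$ has Hausdorff dimension at most $J+d<2J-1$.

### 2.2 Estimation with rough nuisance functions

Apart from measurability, we assume only that
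$$\ell_-\le\ell(x)\le\ell_+,\qquad \phi_x(u)\ge\tfrac12\quad\text{for all }x\text{ and all }u\in[0,u_0], \tag{N}$$
for constants $0<\ell_-\le1\le\ell_+$ and $0<u_0\le1$.

The second condition holds for some $u_0$ whenever $\{F_x\}$ is tight. No densities or moments are needed. Each model in [1] satisfies these bounds near the point of estimation, because there $x\mapsto F_x$ is weakly continuous. Some such condition is necessary for a uniform risk bound, as $F_x=N(0,\sigma^2)$ with $\sigma\to\infty$ shows.

Put $m_\alpha=\lceil\alpha\rceil-1$. A function is *$(\alpha,L)$-Hölder* if its derivatives of orders $1,\dots,m_\alpha$ are bounded by $L$ and those of order $m_\alpha$ are $(\alpha-m_\alpha)$-Hölder with constant $L$.

Let $T=\overline{\Theta_J}\cap\{\max_j|a_j|\le A\}$, and let $\Theta_0\subset T$ be a compact set of regular points. Let $\mathcal P_\alpha$ be the class of models (1) that satisfy (N) and have an $(\alpha,L)$-Hölder map $\theta:[0,1]^d\to\Theta_0$.

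**The estimator.** Fix an integer $m\ge m_\alpha$. Let $U=(1,U_2,\dots)$ be an orthonormal basis of the polynomials of degree at most $m$ in $L^2([0,1]^d)$. For a cube $Q\subset[0,1]^d$ of side $h$, let $U_Q$ be $U$ transported affinely to $Q$ and extended by zero. Write $N=nh^d$, and $\|\cdot\|_Q$ for the supremum norm on $Q$. Define
$$\rho_u(y,t)=\sum_jp_j\sin\big(u(y-a_j)\big),\qquad \hat\Psi_Q(P)(u)=\frac1N\sum_{i=1}^nU_Q(X_i)\,\rho_u(Y_i,P(X_i)).$$
For functions of $u$, $\|\cdot\|$ denotes the $L^2[0,1]$ norm.

Let $\mathcal C_Q$ be the compact set of $\mathbb R^{2J-1}$-valued polynomials $P$ of degree at most $m$ such that $\|P-t\|_Q\le1/\log n$ for some $t\in T$. Let $\hat P_Q$ minimize $\|\hat\Psi_Q(P)\|$ over $\mathcal C_Q$. This is a local estimating equation in the spirit of [7], built on the symmetry principle of [1, 4].

**Theorem 2.** *Let $J\ge2$ and $\alpha>0$.*

**(a)** *If $x_0\in Q$ and $h=n^{-1/(2\alpha+d)}$, then*
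$$\sup_{\mathcal P_\alpha}E|\hat P_Q(x_0)-\theta(x_0)|^2\le Cn^{-2\alpha/(2\alpha+d)}.$$

**(b)** *There is an estimator $\tilde\theta$, depending only on $J$, $A$ and $m$, such that for every $\alpha\le m+1$,*
$$\sup_{\mathcal P_\alpha}E\|\tilde\theta-\theta\|_\infty^2\le C(\log n/n)^{2\alpha/(2\alpha+d)}.$$

**(c)** *If $\Theta_0$ has nonempty interior, both rates are minimax.*

**(d)** *Fix a model in $\mathcal P_\alpha$. Let $x_0\in(0,1)^d$ be a Lebesgue point of $x\mapsto(\ell(x),\phi_x)\in\mathbb R\times L^1[0,2]$. Almost every point qualifies, and so does every continuity point. Let $Q$ be centred at $x_0$, with $N/\log^2n\to\infty$ and $nh^{2\alpha+d}\to0$. Then*
$$\sqrt{nh^d}\,\big(\hat P_Q(x_0)-\theta(x_0)\big)\ \Rightarrow\ \mathcal N\Big(0,\ \frac{|U(\frac12,\dots,\frac12)|^2}{\ell(x_0)}\,I^{-1}\Sigma I^{-1}\Big).$$
*Here $g_u=\phi_{x_0}(u)\dot D_u(\theta(x_0))$, the matrix $I=\int_0^1g_ug_u^\top du$ is positive definite, and*
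$$\Xi(y,t)=\int_0^1g_u\rho_u(y,t)\,du,\qquad \Sigma=\operatorname{Var}\big(\Xi(Y,\theta(x_0))\mid X=x_0\big).$$

The proofs of (a) and (d) use the assumptions only in a neighbourhood of $x_0$.

### 2.3 Curves that may cross

Let $J=2$ and write the mixing law as $\pi\delta_a+(1-\pi)\delta_b$. Fix $0<\pi_-<\pi_+<1/2$ and $A>0$. Consider all models satisfying (N) in which $\theta=(\pi,a,b)$ is $(\alpha,L)$-Hölder with values in $[\pi_-,\pi_+]\times[-A,A]^2$. No separation between $a$ and $b$ is imposed.

The weight is not identifiable where the curves merge, so the target is $(a(x_0),b(x_0))$. Let $\mathcal R_n$ be its minimax mean squared error.

**Theorem 3.** *If $\alpha\ge2d/5$, then*
$$\mathcal R_n\asymp n^{-2\alpha/(10\alpha+d)}.$$
*If $\alpha<2d/5$, the rate is polynomially slower than this:*
$$c\,n^{-2\alpha/\min(12\alpha+d,\ 5\alpha+3d)}\le\mathcal R_n\le C\,n^{-2\alpha/(5d)}.$$

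The exact exponent for $\alpha<2d/5$ is not determined here.

**Conventions.** The positive constants $c,C$ depend only on the model class and on $m$. The sample size exceeds a threshold with the same dependence. Minimizers are chosen measurably.

## 3. Proof of Theorem 1

Let $\mathcal A$ be the convolution ring of finitely supported complex measures on $\mathbb R$, and write $z^a$ for $\delta_a$. Any finitely many elements lie in a group ring $\mathbb C[\Lambda]$, where $\Lambda\subset\mathbb R$ is a finitely generated subgroup. This is a Laurent polynomial ring. It therefore has unique factorization, and its units are the monomials $cz^a$.

For $F\ne0$ in $\mathcal A$, let $V(F)$ be the $\mathbb Q$-span of the differences of its support points. We use two standard facts.

- **(F1)** For any $\mathbb Q$-linear $\lambda:\mathbb R\to\mathbb R$, the maximum of $\lambda$ over the support is additive under products, and so is the minimum. This holds because $\mathcal A$ is a domain. Consequently $S\mid F$ implies $V(S)\subset V(F)$.
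- **(F2)** If $F$ has coefficients in an algebraically closed field $\mathbb K\subset\mathbb C$, then every divisor of $F$ is a scalar multiple of one with coefficients in $\mathbb K$. This holds because polynomials irreducible over $\mathbb K$ remain irreducible over $\mathbb C$.

A *symmetric factor* is a divisor $S=\check S$ that is not a monomial. The first lemma is the classical factorization argument from phase and homometry problems [8, 9].

**Lemma 1.** *Let $G\in\mathcal A$ be a probability measure with no symmetric factor. If $H\in\mathcal A$ and $G\check H=\pm\check GH$, then $H=GS$ with $\check S=\pm S$.*

*Proof.* Work in a ring $\mathbb C[\Lambda]$ containing $G$ and $H$, and let $R=\gcd(G,\check G)$. Then $\check R$ is also a gcd, so $\check R=cz^aR$. The total mass of $R$ is nonzero because $R\mid G$, so $c=1$. Thus $z^{a/2}R$ is symmetric and divides $G$ in $\mathcal A$, and it must be a monomial. Hence $G$ and $\check G$ are coprime, and $G\mid H$. Substituting $H=GS$ gives $\check S=\pm S$. ∎

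For a probability measure $G\in\mathcal A$ with weights $p$, define
$$\operatorname{rk}G=\operatorname{trdeg}_{\mathbb Q}\mathbb Q(p)+\dim_{\mathbb Q}V(G).$$

**Lemma 2.** *If a probability measure $G\in\mathcal A$ with $J$ atoms has a symmetric factor, then $\operatorname{rk}G\le J-1$.*

*Proof.* Write $G=SR$ with $S$ a symmetric factor. Put $V=V(S)$ and $r=\dim_{\mathbb Q}V\ge1$. Symmetry gives $\operatorname{supp}S\subset V$.

Split $G=G_1+\dots+G_k$ according to the cosets of $V$ that meet its support. Restricting $R$ to these cosets shows that $S$ divides every $G_l$. Also
$$\dim V(G)\le r+k-1\le rk.$$

Let $\Lambda$ be generated by the supports of $S$ and $R$. Project $\mathbb R$ onto $V\cong\mathbb Q^r$ by a $\mathbb Q$-linear map and clear denominators. This gives a homomorphism $\lambda:\Lambda\to\mathbb Z^r$ such that $\lambda(\operatorname{supp}S)$ spans $\mathbb Q^r$.

Choose $w_0\in\mathbb C$ and $w_1,\dots,w_k\in\mathbb C^r$ whose $rk+1$ coordinates are algebraically independent over $\mathbb Q(p)$. For $a_j$ in the $l$-th coset, put
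$$\tilde p_j=w_0\,w_l^{\lambda(a_j)}p_j,$$
in multi-index notation. Let $\mathbb K$ be the algebraic closure of $\mathbb Q(\tilde p_1,\dots,\tilde p_J)$ in $\mathbb C$.

The map $z^a\mapsto w_l^{\lambda(a)}z^a$ is an automorphism of $\mathbb C[\Lambda]$. It sends $w_0G_l$ to an element with coefficients in $\mathbb K$, and it sends $S$ to a divisor of that element. For $a\in\operatorname{supp}S$, the ratio of this divisor's coefficients at $a$ and $-a$ is $w_l^{2\lambda(a)}$. By (F2), this ratio lies in $\mathbb K$.

The vectors $\lambda(a)$ span $\mathbb Q^r$. So every coordinate of $w_l$ has a nonzero power in $\mathbb K$, and hence lies in $\mathbb K$. It follows that $w_0p_j\in\mathbb K$ for all $j$. Summing over $j$ gives $w_0\in\mathbb K$, and then $p_j\in\mathbb K$. Therefore
$$J\ge\operatorname{trdeg}\mathbb K\ge\operatorname{trdeg}\mathbb Q(p)+rk+1\ge\operatorname{rk}G+1.\qquad∎$$

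*Proof of Theorem 1.* Let $G=G_s$. For $v=(\dot p,\dot a)$, with $\dot p_J=-\sum_{j<J}\dot p_j$, put
$$R_0=\sum_j\dot p_jz^{a_j},\qquad R_1=\sum_jp_j\dot a_jz^{a_j}.$$
The functions $e^{iua}$ and $ue^{iua}$, $a\in\mathbb R$, are linearly independent. Hence $\dot D_u(s)\cdot v\equiv0$ is equivalent to
$$G\check R_0=\check GR_0,\qquad G\check R_1=-\check GR_1. \tag{2}$$
Equality of two measures with a bounded number of atoms is a first-order condition on their atoms and weights. By the Tarski–Seidenberg theorem, both sets in Theorem 1 are semialgebraic.

We claim that
$$s\in\mathcal E_J\ \Longrightarrow\ \operatorname{rk}G_s\le J-1. \tag{3}$$
By Lemma 2 we may assume that $G$ has no symmetric factor.

Then (R2) holds. Indeed, (2) and Lemma 1 give $G\mid R_0$ and $G\mid R_1$. The supports of $R_0$ and $R_1$ lie in that of $G$, so (F1) with $\lambda(a)=a$ shows that both are scalar multiples of $G$. We get $R_0=0$ because its total mass is zero, and $R_1=0$ because of the minus sign in (2).

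So (R1) must fail for some $H\ne G$. Lemma 1 gives $H=GS$ with $S$ symmetric and of total mass one. Since $H\ne G$, $S$ is not a monomial, and Lemma 2 gives $\operatorname{rk}H\le J-1$. By (F1), $V(G)\subset V(H)$. By (F2) and $\sum p_j=1$, the weights of $G$ are algebraic over those of $H$. Thus $\operatorname{rk}G\le\operatorname{rk}H$, which proves (3).

By (3), the coordinates of any $s\in\mathcal E_J$ generate a field of transcendence degree at most $\operatorname{rk}G_s+1\le J$. A semialgebraic set of dimension $k$ has a projection onto $k$ coordinates with nonempty interior. It therefore contains a point of transcendence degree at least $k$. Hence $\dim\mathcal E_J\le J$.

Since $\dim V(G_s)\ge1$, the same argument shows that the projection of $\mathcal E_J$ onto the weights has dimension at most $J-2$. Taking closures preserves the dimension of semialgebraic sets, which gives the assertions about null sets.

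Finally, the $J$-atom laws that are symmetric about some centre $c$ form a family of dimension $1+\lfloor J/2\rfloor+(\lceil J/2\rceil-1)=J$. Each of them violates (R1) with $H=\delta_c$. ∎

## 4. Proof of Theorem 2

We have $E[\rho_u(Y,t)\mid X=x]=\phi_x(u)D_u(\theta(x),t)$ and $D_u(s,s)=0$. Thus
$$\Psi_Q(P)(u):=E\hat\Psi_Q(P)(u)=h^{-d}\int_QU_Q(x)\,\ell(x)\phi_x(u)\,D_u(\theta(x),P(x))\,dx.$$
The nuisance enters only through the weight $\ell(x)\phi_x(u)$. The next lemma needs only that this weight is bounded, and bounded below for $u\le u_0$.

Let $P^*$ be the Taylor polynomial of $\theta$ of degree $m_\alpha$ at the centre of $Q$. Put $h_n=(\log n/n)^{1/(2\alpha+d)}$.

**Lemma 3.** *If $h\le h_n$, then $P^*\in\mathcal C_Q$, $\|\Psi_Q(P^*)\|\le Ch^\alpha$, and*
$$\|P-\theta\|_Q\le C\big(\|\Psi_Q(P)\|+h^\alpha\big)\qquad\text{for all }P\in\mathcal C_Q.$$

*Proof.* Let $s$ be the value of $\theta$ at the centre of $Q$, and put $\epsilon_n=1/\log n$. Then $\|P^*-\theta\|_Q\le Ch^\alpha$, and both $\|\theta-s\|_Q$ and $\|P^*-s\|_Q$ are at most $\epsilon_n$. The first two assertions follow. For the third it suffices to show
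$$\|\Psi_Q(P)-\Psi_Q(P^*)\|\ge c\|P-P^*\|_Q. \tag{4}$$

By (R1), (R2), analyticity in $u$ and compactness, uniformly in $s\in\Theta_0$,
$$\int_0^{u_0}(\dot D_u(s)\cdot v)^2du\ge c|v|^2,\qquad \inf_{t\in T,\ |t-s|\ge\eta}\int_0^{u_0}D_u(s,t)^2du\ge c_\eta>0 \tag{5}$$
for every $\eta>0$. Choose $t\in T$ with $\|P-t\|_Q\le\epsilon_n$.

*Case $|t-s|<\eta$.* Write $\dot D_u(s)\cdot(P-P^*)(x)=\beta_u\cdot U_Q(x)$ on $Q$. Taylor's formula gives
$$\Psi_Q(P)(u)-\Psi_Q(P^*)(u)=\Gamma_u\beta_u+O\big((\eta+\epsilon_n)\|P-P^*\|_Q\big),$$
where $\Gamma_u=h^{-d}\int_Q\ell(x)\phi_x(u)U_QU_Q^\top dx$. For $u\le u_0$, the least eigenvalue of $\Gamma_u$ is at least $\ell_-/2$. By (5) and the equivalence of norms on polynomials,
$$\int_0^{u_0}|\beta_u|^2du\ge ch^{-d}\int_Q|P-P^*|^2dx\ge c\|P-P^*\|_Q^2.$$
This proves (4) once $\eta$ is fixed small enough.

*Case $|t-s|\ge\eta$.* The first coordinate of $\Psi_Q(P)(u)-\Psi_Q(P^*)(u)$ is
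$$D_u(s,t)\,h^{-d}\int_Q\ell(x)\phi_x(u)\,dx+O(\epsilon_n).$$
By (5) its norm is bounded below. Since $\|P-P^*\|_Q\le C$, (4) follows. ∎

**Lemma 4.** *Let $\xi_Q=\sup_{P\in\mathcal C_Q}\|\hat\Psi_Q(P)-\Psi_Q(P)\|$. For $2\le r\le N$,*
$$(E\xi_Q^r)^{1/r}\le C\sqrt{r/N}.$$
*The same bound holds for the first derivatives of $\hat\Psi_Q-\Psi_Q$ with respect to the coefficients of $P$ in the basis $U_Q$.*

*Proof.* Use rescaled coordinates $z\in[0,1]^d$ on $Q$, and let $Z_i$ correspond to $X_i$. We have $\rho_u(y,P(z))=\operatorname{Im}(e^{iuy}M_{P(z)}(-u))$.

The function $z\mapsto U(z)M_{P(z)}(-u)$ is entire. It is bounded on the polydisc of radius $2$, uniformly in $P\in\mathcal C_Q$ and $u\in[0,1]$. By Cauchy's estimates, its coefficient of $z^k$ is at most $C2^{-|k|}$ in norm. Hence
$$\xi_Q\le C\sum_{k\in\mathbb N^d}2^{-|k|}\|\nu_k-E\nu_k\|,\qquad \nu_k(u)=\frac1N\sum_i1_Q(X_i)Z_i^ke^{iuY_i}.$$
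The summands of $\nu_k(u)$ are bounded by $1/N$ and have total variance at most $\ell_+/N$. Bernstein's inequality bounds the $L^r$ norm of $\nu_k(u)-E\nu_k(u)$ by $C\sqrt{r/N}$. Minkowski's inequality gives the claim. The derivatives are treated in the same way. ∎

**Proof of (a).** By minimality, $\|\Psi_Q(\hat P_Q)\|\le\|\Psi_Q(P^*)\|+2\xi_Q$. Lemma 3 gives
$$\|\hat P_Q-\theta\|_Q\le C(h^\alpha+\xi_Q). \tag{6}$$
Apply Lemma 4 with $r=2$.

**Proof of (b).** We use a multiresolution criterion in the spirit of [10]. Let $\mathcal D$ be the family of dyadic cubes of volume at least $1/n$, with boundaries assigned so that the levels form nested partitions. Then $|\mathcal D|\le2n$. Let $n_Q$ be the number of design points in $Q$, and let $\bar U=\sup_{[0,1]^d}|U|$.

Call $P\in\mathcal C_Q$ *accepted on $Q$* if, for every $Q'\in\mathcal D$ contained in $Q$,
$$\Big\|\sum_iU_{Q'}(X_i)\rho_\cdot(Y_i,P(X_i))\Big\|\le4\bar U\sqrt{n_{Q'}\log n}. \tag{7}$$
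A polynomial accepted on a cube is accepted on all its subcubes in $\mathcal D$. On each maximal cube that has an accepted polynomial, let $\tilde\theta$ be one such polynomial. Elsewhere let $\tilde\theta$ be a fixed point of $T$.

Put $\theta$ in place of $P$ in (7). Given the design, the summands are then independent, centred and of norm at most $\bar U$. So the left side has conditional mean at most $\bar U\sqrt{n_{Q'}}$. By McDiarmid's inequality, it exceeds $3\bar U\sqrt{n_{Q'}\log n}$ with probability at most $n^{-2}$.

Take a dyadic $h\in(c_0h_n/2,c_0h_n]$, where $c_0$ is a small constant. Use a union bound, Bernstein's inequality, and Lemma 4 with $r=2\log n$. With probability $1-O(1/n)$, the preceding bound holds for all $Q'\in\mathcal D$, and every $Q\in\mathcal D$ of side $h$ satisfies
$$n_Q\le2\ell_+N,\qquad \xi_Q\le C\sqrt{\log n/N}.$$

Work on this event and fix such a $Q$. For $Q'\subset Q$, replacing $\theta$ by $P^*$ changes the left side of (7) by at most
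$$Cn_{Q'}h^\alpha\le C\sqrt{n_{Q'}\,nh^{2\alpha+d}}\le\bar U\sqrt{n_{Q'}\log n},$$
provided $c_0$ is small. So $P^*$ is accepted on $Q$.

Hence $\tilde\theta$ coincides on $Q$ with a polynomial $P$ accepted on $Q$. For this $P$ we have $\|\Psi_Q(P)\|\le C\sqrt{\log n/N}$, and Lemma 3 gives $\|\tilde\theta-\theta\|_Q\le Ch_n^\alpha$. Off the event the loss is bounded, so the contribution to the risk is $O(1/n)$.

**Proof of (c).** Take a uniform design, $F_x=N(0,1)$, an interior point $s$ of $\Theta_0$ and a unit vector $v$. Let $\omega\ge0$ be smooth and supported in the unit ball, with $\omega(0)=1$. Compare $\theta_0\equiv s$ with
$$\theta_k(x)=s+c_0h^\alpha\omega((x-x_k)/h)\,v.$$
These models lie in $\mathcal P_\alpha$ for small $c_0$. Revealing the component labels can only increase the Kullback–Leibler divergence. So the divergence between the $n$-samples is at most $Cc_0^2nh^{2\alpha+d}$.

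For the pointwise bound, use Le Cam's two-point lemma with one bump at $x_0$ and $h=n^{-1/(2\alpha+d)}$. For the sup-norm bound, use Fano's lemma with $h=h_n$ and of order $h^{-d}$ disjoint bumps [11, Chapter 2].

**Proof of (d).** Write $P=\sum_k\beta_kU_{Q,k}$, $s=\theta(x_0)$ and $\ell_0=\ell(x_0)$. By Lemma 4 and the Lebesgue point property, the derivative of $\hat\Psi_Q$ in $\beta$ converges in probability to the operator
$$\Gamma:\beta\mapsto(\ell_0\,g_u\cdot\beta_k)_k,$$
uniformly over $\|P-s\|_Q\le1/\log n$. The operator $\Gamma^*\Gamma$ is block diagonal with blocks $\ell_0^2I$, and $I$ is positive definite by (5).

By (6), $\|\hat P_Q-s\|_Q=o_P(1/\log n)$. Thus $\hat P_Q$ is an interior minimizer with probability tending to one. Also $\hat\Psi_Q(P^*)=\hat\Psi_Q(\theta)+O_P(h^\alpha)=O_P(N^{-1/2})$, and $h^\alpha=o(N^{-1/2})$. The first-order condition gives
$$\hat\beta-\beta^*=-(\Gamma^*\Gamma)^{-1}\Gamma^*\hat\Psi_Q(\theta)+o_P(N^{-1/2}).$$
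Evaluating at $x_0$,
$$\sqrt N\big(\hat P_Q(x_0)-s\big)=-\frac{I^{-1}}{\ell_0\sqrt N}\sum_i\big(U_Q(x_0)\cdot U_Q(X_i)\big)\,\Xi(Y_i,\theta(X_i))+o_P(1).$$

The summands are independent, bounded and centred. For $u,u'\in[0,1]$, the conditional mean of $\rho_u\rho_{u'}$ given $X=x$ is a linear combination of $\phi_x(u+u')$ and $\phi_x(u-u')$, with coefficients continuous in $\theta(x)$. By the Lebesgue point property, the covariance of $N^{-1/2}$ times the sum tends to $\ell_0|U(\frac12,\dots,\frac12)|^2\Sigma$. Lindeberg's theorem finishes the proof. ∎

## 5. Proof of Theorem 3: upper bound

When the curves are close, they must be recovered from the odd terms of $\log M_t(u)$ up to order five. The first-order term has to be cancelled much more accurately than it can be estimated. We cancel it with products over neighbouring observations, an idea related to difference-based variance estimation [12].

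Put $h=n^{-1/\max(10\alpha+d,\,5d)}$, $\epsilon=h^\alpha$ and $N=nh^d$. Then
$$N^{-1/2}\le\epsilon^5,\qquad n^{-\alpha/d}\le\epsilon^5. \tag{8}$$
We construct an estimator with risk $O(\epsilon^2)$. Let $Q\subset[0,1]^d$ be a cube of side $h$ containing $x_0$, and put
$$T'=[\pi_-/2,\ \pi_+/2+1/4]\times[-A-1,A+1]^2.$$

### Step 1. An inversion inequality

Fix a small frequency $u_1\le u_0/3$. For $t=(\pi,a,b)\in T'$, let $M_t(u)=\pi e^{iua}+(1-\pi)e^{iub}$ and $\psi_j(t)=\arg M_t(ju_1)$ for $j=1,2,3$. Define
$$\chi_1=\psi_1,\qquad \chi_3=2\psi_1-\psi_2,\qquad \chi_5=5\psi_1-4\psi_2+\psi_3,\qquad \tau_k=\tan\chi_k.$$
Take $u_1$ so small that $\operatorname{Re}M_t(ju_1)\ge1/2$ and $|\chi_k|\le1$ on $T'$. In this section $k$ ranges over $\{1,3,5\}$.

**Lemma 5.** *Let $u_1$ be small enough. For $t,t'\in T'$, let $\Delta$ denote the difference of values at $t$ and $t'$, and put $\lambda=\max(|a-b|,|a'-b'|)$. Then*
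$$|\Delta\tau_k|\le C\lambda^{k-1}|t-t'|, \tag{9}$$
$$|\Delta a|+|\Delta b|\le C|\Delta\tau_1|+C\min\big\{\lambda,\ \lambda^{-2}|\Delta\tau_3|+\lambda^{-4}|\Delta\tau_5|\big\}. \tag{10}$$
*When $\lambda=0$, read $\lambda^0$ as $1$ and the minimum as $0$.*

*Proof.* Put $y=u_1(a-b)$. The third and fifth cumulants of a Bernoulli$(\pi)$ variable are
$$\kappa_3=\pi(1-\pi)(1-2\pi)>0,\qquad \kappa_5=\kappa_3\big(1-12\pi(1-\pi)\big).$$
We have $\psi_j=ju_1b+\pi jy-\kappa_3(jy)^3/6+\kappa_5(jy)^5/120-\cdots$. Hence, for $k=3,5$, $\tau_k=y^kq_k(\pi,y)$, where $q_k$ is analytic near $y=0$ and $q_k(\pi,0)=\kappa_k(\pi)$. This gives (9); the case $k=1$ holds because $\tau_1$ is smooth.

Define $\Phi(\pi,y)=(yq_3^{1/3},\ q_5q_3^{-5/3})$, so that $\tau_3=\Phi_1^3$ and $\tau_5=\Phi_1^5\Phi_2$. Direct differentiation gives
$$\frac{d}{d\pi}\big(\kappa_5\kappa_3^{-5/3}\big)=-\tfrac23\kappa_3^{-5/3}.$$
So on the segment $y=0$ the map $\Phi$ is injective and has invertible Jacobian. By compactness it is bi-Lipschitz on a thin rectangle around that segment. For small $u_1$, this rectangle contains all pairs $(\pi,y)$ arising from $T'$, and $|\Phi_1|\asymp|a-b|$.

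The case $\lambda=0$ of (10) is immediate, so let $\lambda>0$ and $\mathsf E=\lambda^{-2}|\Delta\tau_3|+\lambda^{-4}|\Delta\tau_5|$. The inequality $|r^3-r'^3|\ge\frac34\max(r^2,r'^2)|r-r'|$ gives $|\Delta\Phi_1|\le C\mathsf E$. Then $\tau_5=\Phi_1^5\Phi_2$ gives $\lambda|\Delta\Phi_2|\le C\mathsf E$. The bi-Lipschitz property yields $\lambda(|\Delta\pi|+|\Delta y|)\le C\mathsf E$.

Both $y$ and $\chi_1-u_1b$ equal $\Phi_1$ times a smooth function of $(\pi,y)$. Their increments are therefore at most $C\mathsf E$, and trivially at most $C\lambda$. Since $|\Delta\chi_1|\le|\Delta\tau_1|$, (10) follows. ∎

### Step 2. Pseudo-observations

Let $k_0$ be the dimension of the space of polynomials of degree at most $m_\alpha$. Choose small disjoint balls in $(0,1)^d$ around $k_0$ points at which interpolation in this space is uniquely solvable. For any points $z_1,\dots,z_{k_0}$, one in each ball, there are uniformly bounded weights $w_l$ such that $\sum_lw_lR(z_l)=R(\frac12,\dots,\frac12)$ for all such polynomials $R$.

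Split $Q$ into $K=\lceil N^{1/d}\rceil^d$ equal cubic cells $B$, with centres $x_B$. Their volume lies between $2^{-d}/n$ and $1/n$. Transport the balls to each cell. Call a cell *good* if each of its balls contains at least ten design points. Each ball has probability of order $1/n$, so the multinomial formula gives $P(B\text{ is good})\ge c$.

In a good cell, use the ten smallest indices in each ball to form ten disjoint groups, each with one observation per ball. For a group $(X_l,Y_l)_{l\le k_0}$, with interpolation weights $w_l$, put
$$V_j=\prod_l\cos(ju_1Y_l)+i\sum_lw_l\sin(ju_1Y_l)\prod_{l'\ne l}\cos(ju_1Y_{l'}),\qquad j=1,2,3.$$

Condition on the design $\mathbf X$. The mean of $\cos(ju_1Y_l)$ lies in $[1/4,1]$. The mean of $\sin(ju_1Y_l)$ is that same number times $\tan\psi_j(\theta(X_l))$. The function $\tan\psi_j\circ\theta$ is $(\alpha,C)$-Hölder. Using (8), we get
$$E[V_j\mid\mathbf X]=r\Big(1+i\sum_lw_l\tan\psi_j(\theta(X_l))\Big)=r'e^{i\psi_j(\theta(x_B))}+O(\epsilon^5)$$
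with real $r,r'\in[c,C]$.

Define three statistics on a good cell, taking each factor of a product from a different group:

- $W_{B,1}$ is one factor $V_1$;
- $W_{B,3}$ is the product of two factors $V_1$ and one factor $\overline{V_2}$;
- $W_{B,5}$ is the product of five factors $V_1$, four factors $\overline{V_2}$ and one factor $V_3$.

On other cells put $W_{B,k}=0$. These statistics are bounded. The groups are conditionally independent, so averaging over the design gives
$$EW_{B,k}=r_{B,k}\big(1+i\tau_k(\theta(x_B))\big)+O(\epsilon^5),\qquad c\le r_{B,k}\le C. \tag{11}$$

### Step 3. Estimating $\tau_k$

Take the basis $U$ of Section 2.2 with degree $m=\lceil5\alpha\rceil$, and write $U_B=U_Q(x_B)$. Put
$$\hat\Gamma_k=\frac1K\sum_B(\operatorname{Re}W_{B,k})U_BU_B^\top,\qquad \hat\gamma_k=\frac1K\sum_B(\operatorname{Im}W_{B,k})U_B.$$
Let $\hat\beta_k$ minimize $|\hat\Gamma_k\beta-\hat\gamma_k|$ over $|\beta|\le3$, and set $\hat\tau_k=\hat\beta_k\cdot U_Q$.

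Define $\Gamma_k$ and $\gamma_k$ by replacing $W_{B,k}$ with the main term in (11). Since $K^{-1}\sum_BU_BU_B^\top$ tends to the identity, the least eigenvalue of $\Gamma_k$ is at least $c$.

Replacing one observation changes the statistics of at most two cells. It changes nothing unless the old or the new design point lies in $Q$. By the Efron–Stein inequality, each entry of $\hat\Gamma_k$ and $\hat\gamma_k$ has variance at most $Cnh^d/K^2\le C/N$. With (8) and (11), this shows that
$$\xi:=\sum_k\big(|\hat\Gamma_k-\Gamma_k|+|\hat\gamma_k-\gamma_k|\big)\quad\text{satisfies}\quad E\xi^2\le C\epsilon^{10}.$$

Let $\mathcal C$ be the compact set of polynomials $P=(\pi_P,a_P,b_P)$ of degree at most $m_\alpha$ that map $Q$ into $T'$. Put $\lambda_P=\|a_P-b_P\|_Q$. The Taylor polynomial $P^*$ of $\theta$ at $x_0$ lies in $\mathcal C$, and (9) gives
$$\|\tau_k\circ\theta-\tau_k\circ P^*\|_Q\le C\epsilon(\lambda_{P^*}+\epsilon)^{k-1}.$$

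The function $\tau_k\circ P^*$ has uniformly bounded derivatives of each fixed order on $Q$. So it is within $Ch^{m+1}\le C\epsilon^5$ of a polynomial $\beta_k^*\cdot U_Q$. Here $|\beta_k^*|\le3$, because $|\tau_k|\le\tan1$. It follows that $|\Gamma_k\beta_k^*-\gamma_k|\le C\epsilon(\lambda_{P^*}+\epsilon)^{k-1}$.

By minimality, $|\Gamma_k(\hat\beta_k-\beta_k^*)|\le2|\Gamma_k\beta_k^*-\gamma_k|+6\xi$. Therefore
$$\|\hat\tau_k-\tau_k\circ P^*\|_Q\le C\epsilon(\lambda_{P^*}+\epsilon)^{k-1}+C\xi\le e_*(\lambda_{P^*}+e_*)^{k-1}, \tag{12}$$
where $e_*=C\epsilon(1+\xi/\epsilon^5)$ with $C\ge1$. Note that $Ee_*^2\le C\epsilon^2$.

### Step 4. Estimating the curves

For $P\in\mathcal C$, let $e(P)$ be the least $e\ge0$ such that
$$\|\hat\tau_k-\tau_k\circ P\|_Q\le e(\lambda_P+e)^{k-1}\qquad\text{for }k=1,3,5.$$
This is continuous in $P$. Let $\hat P$ minimize it. Our estimator is $(a_{\hat P}(x_0),b_{\hat P}(x_0))$.

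By (12), $e(\hat P)\le e_*$. With $\bar\lambda=\max(\lambda_{\hat P},\lambda_{P^*})$, we obtain
$$\|\tau_k\circ\hat P-\tau_k\circ P^*\|_Q\le2e_*(\bar\lambda+e_*)^{k-1}.$$

If $\bar\lambda\le e_*$, then (10) at $x_0$ bounds the error by $Ce_*$.

Suppose $\bar\lambda>e_*$. One of the polynomials $a_{\hat P}-b_{\hat P}$ and $a_{P^*}-b_{P^*}$ has norm $\bar\lambda$ on $Q$, and its gradient there is at most $C\bar\lambda/h$. Its modulus is therefore at least $\bar\lambda/2$ on a subcube of side $ch$. On that subcube, (10) gives
$$|a_{\hat P}-a_{P^*}|+|b_{\hat P}-b_{P^*}|\le Ce_*.$$
By the equivalence of norms on polynomials, this bound extends to all of $Q$ with a larger constant.

In both cases the risk is at most $CEe_*^2\le C\epsilon^2$. ∎

## 6. Proof of Theorem 3: lower bound

We combine moment matching, as used for finite mixtures in [13, 14], with correlated random perturbations, as used for functional estimation in [15].

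**Matching four moments.** Fix $\pi_0\in(\pi_-,\pi_+)$, and let $\pi_1\ne\pi_0$ be close to it. For $j=0,1$, let $\zeta_j$ be a centred Bernoulli$(\pi_j)$ variable multiplied by $\kappa_3(\pi_j)^{-1/3}$. Both variables have mean $0$ and third cumulant $1$. Their pairs of atoms differ, since the ratio of the two atoms determines $\pi_j$.

Let $\eta_0$ be uniform on $\{0,\pm1,\pm2\}$. By varying the symmetric masses on this set, its second and fourth cumulants can be moved throughout a neighbourhood in $\mathbb R^2$. So if $\pi_1$ is close enough to $\pi_0$, there is a bounded symmetric $\eta_1$ such that the independent sums $\zeta_0+\eta_0$ and $\zeta_1+\eta_1$ have the same first four moments. Put
$$\mu=E(\zeta_1+\eta_1)^5-E(\zeta_0+\eta_0)^5.$$

**The two priors.** Let $h\to0$ be chosen below. Choose a smooth, compactly supported $\omega_0$ with $\sum_{k\in\mathbb Z^d}\omega_0(x-k)^2\equiv1$. With independent uniform signs $\sigma_k$ and the bump $\omega$ from Section 4, put
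$$Z(x)=\sum_k\sigma_k\,\omega_0(x/h^5-k),\qquad \lambda(x)=c_1h^\alpha\omega((x-x_0)/h).$$
Then $Z$ is bounded, $EZ(x)=0$ and $EZ(x)^2=1$.

Let $f$ be the Cauchy density of scale $1/2$. For $|w|\le1$ it satisfies $|f^{(r)}(y+w)|\le C_rf(y)$ and $f(y+w)\ge cf(y)$. For small $c_0>0$,
$$f_x=f+c_0Z(x)f^{(4)}$$
is a symmetric density with $f_x\ge f/2$.

Put $c_*=-\mu/(120c_0)$. Under hypothesis $j\in\{0,1\}$, the design is uniform and, given the signs and $X=x$,
$$Y=\big[\lambda(x)\zeta_j+jc_*\lambda(x)^5Z(x)\big]+\big[\lambda(x)\eta_j+\varepsilon\big],\qquad \varepsilon\sim f_x,$$
with $\zeta_j,\eta_j,\varepsilon$ independent. The first bracket is the two-point mixing variable. The second is the symmetric error.

Every choice of signs gives a model in the class. The error has characteristic function
$$e^{-|u|/2}\big(1+c_0Z(x)u^4\big)\,E\cos(u\lambda(x)\eta_j),$$
which is at least $1/2$ on $[0,1]$ when $c_0$ and $h$ are small. Also $\lambda^5Z=c_1^5(h^5)^\alpha H(x/h^5)$, where $H$ has uniformly bounded derivatives of each order. So the locations are $(\alpha,L)$-Hölder for small $c_1$.

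The targets under the two hypotheses differ by at least $ch^\alpha$, whatever the signs.

**The divergence.** Let $g_j(y)$ be the conditional density of $Y$ given the signs and $X=x$. Then $g_j\ge cf$. Taylor's formula and the matched moments give
$$g_1-g_0=-\lambda(x)^5\Big(\frac{\mu}{120}f_x^{(5)}+c_*Z(x)f_x'\Big)+O\big(\lambda(x)^6f\big).$$
We bound Kullback–Leibler divergence by $\chi^2$ divergence. For fixed signs, one response has divergence at most $C\lambda(x)^{10}$.

The average of the bracket over the signs is $(\mu/120+c_*c_0)f^{(5)}=0$. So after averaging over the signs, one response has divergence at most $C\lambda(x)^{12}$.

Condition on the design, and join two design points when their values of $Z$ involve a common sign. Joined points are within distance $Ch^5$. Under each prior, the responses in distinct connected components are independent, so their divergences add.

An isolated point $X_i$ contributes at most $C\lambda(X_i)^{12}$. By convexity, any other component contributes at most $C\sum_i\lambda(X_i)^{10}$, the sum being over its points. Given its position, a point fails to be isolated with probability at most $\min(1,Cnh^{5d})$. Hence the divergence between the two prior mixtures of $n$-samples is at most
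$$Cnh^d\big(h^{12\alpha}+\min(1,nh^{5d})\,h^{10\alpha}\big).$$

For a small constant $c_2$, this is at most $1/2$ for either of the choices
$$h=c_2n^{-1/(10\alpha+d)},\qquad h=c_2n^{-1/\min(12\alpha+d,\ 5\alpha+3d)}.$$
By Pinsker's inequality, the two mixtures are then at total variation distance at most $1/2$. Every test between them has error probabilities summing to at least $1/2$. Since the targets are $ch^\alpha$ apart, $\mathcal R_n\ge ch^{2\alpha}$.

Finally, $\min(12\alpha+d,\,5\alpha+3d)>10\alpha+d$ exactly when $\alpha<2d/5$. Together with Section 5, this proves Theorem 3. ∎
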